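\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\NN{{\mathbf N}}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\FF{{\mathbf F}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\area}{area}
\newcommand{\llbracket}{[\negthinspace[}
\newcommand{\rrbracket}{]\negthinspace]}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Chains of $F$-pure regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $F$-pure region of $r$ ideals in a regular local ring of characteristic $p$ is the Frobenius analogue of their LCT-polytope. Sato proved that these regions satisfy the Ascending Chain Condition when $r=1$. We show that over an algebraically closed field of any positive characteristic, this condition fails as soon as $r$ and the dimension are both at least two. We compute the regions in a one-parameter family of pairs of homogeneous ideals in two variables. Their inclusion order is the divisibility order on the degree of the parameter over $\FF_p$.
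\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\frm$ be the maximal ideal of $R=k\llbracket x_1,\ldots,x_n\rrbracket$. The $F$-pure threshold of an ideal $\fra\subseteq\frm$, introduced by Takagi and Watanabe \cite{TW}, is the supremum of the ratios $v/q$ for which $q$ is a power of $p$ and $\fra^v\not\subseteq\frm^{[q]}=(x_1^q,\ldots,x_n^q)$. It is the counterpart, defined through the Frobenius morphism, of the log canonical threshold.

The same definition applied to the products $\fra_1^{v_1}\cdots\fra_r^{v_r}$ gives a compact subset $\FP(\fra_1,\ldots,\fra_r)$ of $\RR_+^r$, which we call the \emph{$F$-pure region}. It is the closure of the set of exponents for which the mixed test ideal is trivial, and it corresponds to the LCT-polytope of Libgober and Musta\c{t}\u{a} \cite{LM}. These regions were studied by P\'erez \cite{Perez}, who showed that they need not be polytopes. Their volumes are the $F$-volumes of \cite{BNR}.

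In characteristic zero, Shokurov's Ascending Chain Condition (ACC) for log canonical thresholds was proved in \cite{dFEM} for smooth varieties and in \cite{HMX} in general. Both results extend to LCT-polytopes, by \cite{LM} and \cite{HLQ}, respectively. In the smooth case, \cite{LM} proves two more precise statements: a Hausdorff limit of LCT-polytopes in fixed dimension is an LCT-polytope, and it is the intersection of a tail of the sequence. In characteristic $p$, Blickle, Musta\c{t}\u{a} and Smith \cite{BMS} conjectured the ACC for $F$-pure thresholds, and Sato \cite{Sato} proved it. This leaves the question of whether Sato's theorem also extends to several ideals.

We show that it does not. For every $p$, and for every $\alpha\in k\smallsetminus\{0,1\}$, we write down two ideals in $k\llbracket x,y\rrbracket$, built from $\frm$ and from four lines with cross-ratio $\alpha$. Their LCT-polytope $\Pi$ is independent of $\alpha$. Our main result is that there are disjoint triangles $T_1,T_2,\ldots$ in $\Pi$, accumulating at a vertex, such that the $F$-pure region is
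$$P_\alpha=\Pi\smallsetminus\bigcup_{e\,:\,\alpha\in\FF_{p^e}}T_e.$$
When $\alpha$ runs through generators of a tower of finite fields, the regions $P_\alpha$ form an infinite strictly increasing chain. Together with Sato's theorem, this settles the question for all $n$, $r$ and $p$: the ACC holds if and only if $n=1$ or $r=1$. The ACC for $F$-volumes fails as well. The failure cannot be seen in any single direction, since on each ray through the origin the regions $P_\alpha$ cut out at most two different segments.

We also determine what remains of the theorem in \cite{LM}. A Hausdorff limit of $F$-pure regions is an $F$-pure region, and each of its rational points lies in all but finitely many terms of the sequence. All our results concern the invariants defined by Frobenius. They neither prove nor disprove Shokurov's conjectures on log canonical thresholds in characteristic $p$ or on minimal log discrepancies.

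The closest precedent for the main example is due to Monsky \cite{Monsky}, who found quartics in characteristic two whose Hilbert--Kunz multiplicity depends on the degree of a parameter over $\FF_2$. The fractal behavior of products of linear forms in two variables is studied in \cite{Teixeira} and \cite{HT}. In order to obtain a chain, however, it is not enough to detect the degree of the parameter, because one must control the entire region. We arrange for the region to be cut down to a thin sector. On that sector a residue computation shows that the only conditions on the parameter are the equations $\alpha^{p^e}=\alpha$. The next section collects the elementary properties of $F$-pure regions, and the last one contains the theorems and their proofs.

\section{Basics of $F$-pure regions}

We keep $k$, $R$ and $\frm$ as above. The letters $q$ and $q'$ always stand for powers of $p$, and $\NN$ contains $0$. For $\lambda,\mu\in\RR^r$ we write $\lambda\preceq\mu$ if $\lambda_i\leq\mu_i$ for every $i$. Roundings and minima of vectors are taken coordinatewise.

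Let $\fra=(\fra_1,\ldots,\fra_r)$ be a tuple of ideals contained in $\frm$. We allow zero ideals, with the convention that the zeroth power of any ideal is $R$. For $v\in\NN^r$ we put $\fra^v=\fra_1^{v_1}\cdots\fra_r^{v_r}$, and we define
$$S_q(\fra)=\{v/q\mid v\in\NN^r,\ \fra^v\not\subseteq\frm^{[q]}\},\qquad
\FP(\fra)=\overline{\bigcup_qS_q(\fra)}.$$
A principal ideal in the tuple will be denoted by its generator.

The set $S_q(\fra)$ contains the origin. It is a finite subset of $[0,n]^r$, since $\frm^{nq}\subseteq\frm^{[q]}$. If $h\notin\frm^{[q]}$, then $h^p\notin\frm^{[pq]}$, so that $S_q(\fra)\subseteq S_{pq}(\fra)$. For $r=1$ we have $\FP(\fra_1)=[0,\fpt(\fra_1)]$.

\begin{lemma}\label{basic}
Let $\lambda\in\RR_+^r$.
\begin{enumerate}
\item[i)] We have $\lambda\in\FP(\fra)$ if and only if for $q\gg0$ there are $v_q\in\NN^r$ with $\fra^{v_q}\not\subseteq\frm^{[q]}$ and $v_q/q\to\lambda$.
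\item[ii)] If $\lambda\preceq\mu$ for some $\mu\in\FP(\fra)$, then $\lambda\in\FP(\fra)$.
\item[iii)] Suppose that all $\fra_i$ are principal and that $\fra^v\subseteq\frm^{[q]}$. If $\lambda_i>v_i/q$ whenever $v_i>0$, then $\lambda\notin\FP(\fra)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion i) holds because the sets $S_q(\fra)$ increase with $q$. For ii), choose $v_q$ as in i) for $\mu$, and replace it by $\min\{v_q,\lfloor q\lambda\rfloor\}$. In iii) we have $\fra^{q'v}\subseteq\frm^{[qq']}$ for all $q'$. A sequence as in i) would satisfy $q'v\preceq v_{qq'}$ for $q'\gg0$, which is impossible.
\end{proof}

\begin{proposition}\label{operations}
The $F$-pure regions have the following properties.
\begin{enumerate}
\item[i)] If $w_1,\ldots,w_m\in\NN^r$ are nonzero, then
$$\FP(\fra^{w_1},\ldots,\fra^{w_m})=\Big\{\lambda\in\RR_+^m\ \Big|\ \sum_j\lambda_jw_j\in\FP(\fra)\Big\}.$$
\item[ii)] If $f=(f_1,\ldots,f_r)$ consists of homogeneous polynomials of positive degrees $d_1,\ldots,d_r$, then
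$$\FP(f,\frm)=\Big\{(\mu,\nu)\in\FP(f)\times\RR_+\ \Big|\ \sum_id_i\mu_i+\nu\leq n\Big\}.$$
\item[iii)] If $z$ is a new variable, then extending $\fra$ to $R\llbracket z\rrbracket$ does not change $\FP(\fra)$, and $\FP(\fra,z)=\FP(\fra)\times[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
In i), the left-hand side is clearly contained in the right-hand side. Suppose that $\mu=\sum_j\lambda_jw_j$ lies in $\FP(\fra)$, and choose $v_q$ for $\mu$ as in Lemma~\ref{basic}~i). Given $0<\varepsilon<1$, let $u_q=\lfloor(1-\varepsilon)q\lambda\rfloor$. For $q\gg0$ we have
$$\sum_ju_{q,j}w_j\preceq(1-\varepsilon)q\mu\preceq v_q.$$
Therefore $(1-\varepsilon)\lambda$ lies in the left-hand side, and we let $\varepsilon$ go to $0$.

For ii), let $h$ be homogeneous of degree $d$. Then $h\frm^j\not\subseteq\frm^{[q]}$ if and only if $h\notin\frm^{[q]}$ and $d+j\leq n(q-1)$. Indeed, the monomials outside $\frm^{[q]}$ are the divisors of $(x_1\cdots x_n)^{q-1}$. This gives one inclusion. For the other, choose $v_q$ for $\mu$ as above, and use on $\frm$ the exponent
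$$j_q=\min\Big\{\lfloor q\nu\rfloor,\ n(q-1)-\sum_id_iv_{q,i}\Big\}.$$
It is nonnegative, and $j_q/q\to\nu$.

For iii), note that if $h\in R$, then $hz^j\notin(\frm,z)^{[q]}$ if and only if $h\notin\frm^{[q]}$ and $j<q$.
\end{proof}

Let $\delta$ be the Hausdorff distance on nonempty compact subsets of $\RR^r$, taken with respect to the maximum norm. The following estimate is a version for several ideals of a standard bound for $F$-thresholds.

\begin{proposition}\label{approx}
For every $\fra$ and every $q$ we have $\delta(\FP(\fra),S_q(\fra))\leq(n+1)/q$.
\end{proposition}

\begin{proof}
Since $k$ is infinite, each $\fra_i$ has a reduction $J_i$ generated by at most $n$ elements (see \cite[\S8.3]{HS}). Thus there is $c\in\NN$ such that $\fra_i^{j+c}\subseteq J_i^j\subseteq\fra_i^j$ for all $i$ and $j$. Dividing by $q'$ the exponents of a monomial in the generators of $J_i$, we see that $J_i^{(j+n)q'}\subseteq(J_i^j)^{[q']}$. Hence
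\begin{equation}\label{reduction}
\fra_i^{(j+n)q'+c}\subseteq(\fra_i^j)^{[q']}.
\end{equation}

Given $\lambda\in\FP(\fra)$, put $v_i=\max\{\lceil q\lambda_i\rceil-n-1,0\}$. It suffices to prove that $v/q\in S_q(\fra)$. If $v_i>0$, then $v_i+n<q\lambda_i$. By Lemma~\ref{basic}~i), for $q'\gg0$ we can therefore find $w$ with $\fra^w\not\subseteq\frm^{[qq']}$, and with $w_i\geq(v_i+n)q'+c$ whenever $v_i>0$. Now (\ref{reduction}) gives $\fra^w\subseteq(\fra^v)^{[q']}$, and it follows that $\fra^v\not\subseteq\frm^{[q]}$.
\end{proof}

\section{Limits of $F$-pure regions}

We first state the part of the characteristic zero theory that survives.

\begin{theorem}\label{limit}
Let $P_m=\FP(\fra^{(m)})$ for $m\geq1$, where each $\fra^{(m)}$ is an $r$-tuple of proper ideals in $k\llbracket x_1,\ldots,x_n\rrbracket$. Suppose that the $P_m$ converge in the Hausdorff metric to a compact set $Q$.
\begin{enumerate}
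\item[i)] There is an algebraically closed extension $K$ of $k$ such that $Q$ is the $F$-pure region of an $r$-tuple of proper ideals in $K\llbracket x_1,\ldots,x_n\rrbracket$.
\item[ii)] Each point of $Q\cap\QQ^r$ lies in $P_m$ for all $m\gg0$.
\end{enumerate}
\end{theorem}

For LCT-polytopes, one applies the analogue of ii) to the vertices of $Q$ and concludes by convexity that $Q\subseteq P_m$ for $m\gg0$. We now describe a family for which both this conclusion and the ACC fail. Put
$$N=p^2,\qquad a=\lfloor N/2\rfloor,\qquad c=N+1-2a.$$
Thus $c\in\{1,2\}$, and $a\geq p\geq c$. For $\alpha\in k\smallsetminus\{0,1\}$, let $\ell=x-\alpha y$ and
$$F=x^ay^a(x-y)^c\ell^{N-1}.$$
We consider in $k\llbracket x,y\rrbracket$ the ideals
$$\fra_\alpha=(F),\qquad\frb_\alpha=\ell^{N+a}\cdot(x,y)^{N-a},$$
both generated in degree $2N$, and we put $P_\alpha=\FP(\fra_\alpha,\frb_\alpha)$.

The blow-up of the origin is a log resolution of these ideals. It shows that their LCT-polytope is
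$$\Pi=\{\lambda\in\RR_+^2\mid N(\lambda_1+\lambda_2)\leq1,\ (N-1)\lambda_1+(N+a)\lambda_2\leq1\}.$$
We will use the following affine coordinates, centered at the vertex $(1/N,0)$:
$$s=a(1-N\lambda_1),\qquad t=N\big((N-1)\lambda_1+(N+a)\lambda_2\big)-(N-1).$$
Since $(1+\frac1a)s-t=(N+a)(1-N\lambda_1-N\lambda_2)$, the set $\Pi$ is defined in $\RR_+^2$ by
\begin{equation}\label{sector}
t\leq\Big(1+\frac1a\Big)s\qquad\text{and}\qquad t\leq1.
\end{equation}
Note that $s\geq0$ on $\Pi$. For $e\geq1$, let
$$T_e=\{\lambda\in\Pi\mid s<p^{-e}<t\}.$$
The inequalities $s<p^{-e}<t\leq(1+\frac1a)s$ imply $0<s<t<1$, and hence $\lambda_1,\lambda_2>0$. They therefore define $T_e$ in $\RR^2$, so that $T_e$ is a triangle with two of its sides removed. These triangles are pairwise disjoint, because $1+\frac1a<p$.

\begin{theorem}\label{main}
For every prime $p$ and every $\alpha\in k\smallsetminus\{0,1\}$, we have
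$$P_\alpha=\Pi\smallsetminus\bigcup_{e\geq1,\ \alpha\in\FF_{p^e}}T_e.$$
The same set is the $F$-pure region of the two polynomials $z^NF$ and $z^N\ell^{N+a}$ in $k\llbracket x,y,z\rrbracket$.
\end{theorem}

When $\alpha$ is algebraic over $\FF_p$, we write $d(\alpha)=[\FF_p(\alpha):\FF_p]$.

\begin{corollary}\label{order}
If $\alpha,\beta\in k\smallsetminus\{0,1\}$ are algebraic over $\FF_p$, then $P_\alpha\subseteq P_\beta$ if and only if $d(\alpha)$ divides $d(\beta)$. Moreover,
$$\area(P_\alpha)=\area(\Pi)-\frac{1}{2a^2(a+1)N^2(N+a)}\cdot\frac{1}{p^{2d(\alpha)}-1}.$$
In particular, if $d(\alpha_m)=2^m$ for $m\geq1$, then
$$P_{\alpha_1}\subsetneq P_{\alpha_2}\subsetneq P_{\alpha_3}\subsetneq\cdots,$$
and the areas are strictly increasing. This sequence converges to $\Pi$ in the Hausdorff metric, and none of its terms contains $\Pi$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $P_\alpha$ is obtained by removing from $\Pi$ those $T_e$ for which $d(\alpha)$ divides $e$. The first assertion follows, since the $T_e$ are nonempty and disjoint.

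In the coordinates $(s,t)$, the triangle $T_e$ has perpendicular sides of lengths $p^{-e}/a$ and $p^{-e}/(a+1)$. The Jacobian of $\lambda\mapsto(s,t)$ has absolute value $aN^2(N+a)$. Summing over the multiples $e$ of $d(\alpha)$ gives the formula for the area.

Finally, every point of $\Pi\smallsetminus P_\alpha$ is at distance $O(p^{-d(\alpha)})$ from the point $(1/N,0)$ of $P_\alpha$. This proves the convergence.
\end{proof}

\begin{corollary}\label{ACC}
Let $n$ and $r$ be positive integers. The $F$-pure regions of $r$-tuples of proper nonzero ideals in $k\llbracket x_1,\ldots,x_n\rrbracket$ satisfy the ACC under inclusion if and only if $n=1$ or $r=1$.
\end{corollary}

\begin{proof}
For $r=1$ we use Sato's theorem \cite{Sato}: the set of $F$-pure thresholds of the proper nonzero ideals in $k\llbracket x_1,\ldots,x_n\rrbracket$ contains no infinite strictly increasing sequence. For $n=1$, the regions are the simplices $\{\lambda\in\RR_+^r\mid\sum_id_i\lambda_i\leq1\}$, where the $d_i$ are positive integers, and along an ascending chain each $d_i$ is nonincreasing.

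If $n,r\geq2$, we extend the ideals in Corollary~\ref{order} to $n$ variables, and we repeat $\frb_{\alpha_m}$ a total of $r-1$ times. By Proposition~\ref{operations}, the resulting regions are the inverse images of the $P_{\alpha_m}$ under the surjection $\RR_+^r\to\RR_+^2$ that takes $\lambda$ to $(\lambda_1,\lambda_2+\cdots+\lambda_r)$. They form a strictly increasing chain.
\end{proof}

The proof of Theorem~\ref{main} rests on the following computation. It is a concrete form of the action of the Cartier operator on the residues of a differential form.

\begin{lemma}\label{residue}
Let $q\geq p$, and let $i,j,h,l\in\NN$ satisfy $i,j,h\leq q$ and $i+j+h=l+2$. Consider the polynomial and the rational differential form
$$G=\frac{F^q\,\ell^{\,l}}{x^iy^j(x-y)^h},\qquad\eta=\frac{(X-\alpha)^l}{X^i(X-1)^h}\,dX,$$
and let $\rho_0$ and $\rho_1$ be the residues of $\eta$ at $0$ and at $1$. Then $G\notin\frm^{[Nq]}$ if and only if
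\begin{equation}\label{criterion}
\rho_0(\alpha^q-1)+\rho_1\alpha^q\neq0.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $G$ is homogeneous of degree $2Nq-2$, and the only monomial of this degree outside $\frm^{[Nq]}$ is $(xy)^{Nq-1}$. Its coefficient in $G$ is $\res_0(g^q\eta)$, where $g=F(X,1)/X^N$.

For a rational function $u$, the Laurent expansion of $u^q$ at $0$ involves only exponents divisible by $q$. It follows that
\begin{equation}\label{cartier}
\res_0(u^qX^m\,dX)=
\begin{cases}
0&\text{if }0\leq m\leq q-2,\\
\big(\res_0(u\,dX)\big)^q&\text{if }m=q-1.
\end{cases}
\end{equation}
The form $\eta$ has poles of orders $i$, $h$ and $j$ at $0$, $1$ and $\infty$, respectively. By partial fractions, it differs from
$$\rho_0\frac{dX}{X}+\rho_1\frac{dX}{X-1}$$
by a linear combination of the forms $X^m\,dX$, with $0\leq m\leq q-2$, and $(X-\beta)^{-m}\,dX$, with $\beta\in\{0,1\}$ and $2\leq m\leq q$. For $1\leq m\leq q$ we write $(X-\beta)^{-m}=(X-\beta)^{-q}(X-\beta)^{q-m}$. By (\ref{cartier}), only the simple poles contribute to $\res_0(g^q\eta)$, and
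$$\res_0(g^q\eta)=\sum_{\beta\in\{0,1\}}\rho_\beta\left(\res_0\frac{g\,dX}{X-\beta}\right)^q.$$

Since $N$ is a power of $p$, we have $(X-\alpha)^{N-1}=\sum_{m=0}^{N-1}\alpha^mX^{N-1-m}$. Hence for every polynomial $H$ of degree at most $N-1$, the coefficient of $X^{N-1}$ in $H\cdot(X-\alpha)^{N-1}$ is $H(\alpha)$. We apply this to $H=X^a(X-1)^c/(X-\beta)$, which has degree $N-a$, and obtain
$$\res_0\frac{g\,dX}{X-\beta}=\frac{\alpha^a(\alpha-1)^c}{\alpha-\beta}.$$
Therefore
$$\res_0(g^q\eta)=\big(\alpha^{a-1}(\alpha-1)^{c-1}\big)^q\cdot\big(\rho_0(\alpha^q-1)+\rho_1\alpha^q\big).$$
The first factor is nonzero, since $\alpha\neq0,1$.
\end{proof}

We turn to the proofs of the two theorems. The first one follows known arguments. Ultraproducts were used for limits of $F$-pure thresholds in \cite{BMS}, and the deduction of ii) from the case of one ideal is modeled on \cite{LM}.

\begin{proof}[Proof of Theorem~\ref{limit}]
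Fix a nonprincipal ultrafilter on the positive integers, and say that a property holds for \emph{most} $m$ if it holds on a set in this ultrafilter. The corresponding ultrapower $K$ of $k$ is algebraically closed. Taking classes coefficient by coefficient gives a surjective ring homomorphism
$$\varphi\colon\prod_{m\geq1}R\longrightarrow K\llbracket x_1,\ldots,x_n\rrbracket.$$
Let $\fra_i=\varphi\big(\prod_m\fra_i^{(m)}\big)$, which is a proper ideal.

Membership in $(x_1^q,\ldots,x_n^q)$ is the vanishing of finitely many coefficients. Thus $\varphi((h_m)_m)$ lies in this ideal if and only if $h_m\in\frm^{[q]}$ for most $m$. For a fixed $v\in\NN^r$, we apply this to products having $v_i$ factors from the $i^{\rm th}$ ideal. We see that $v/q\in S_q(\fra)$ if and only if $v/q\in S_q(\fra^{(m)})$ for most $m$. Only finitely many $v$ can occur for a given $q$, so $S_q(\fra)=S_q(\fra^{(m)})$ for most $m$. For these $m$, Proposition~\ref{approx} gives
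$$\delta(\FP(\fra),P_m)\leq2(n+1)/q.$$
Since there are infinitely many such $m$ and $q$ is arbitrary, we get $Q=\FP(\fra)$. This proves i).

For ii), consider a nonzero point $\lambda=w/M$ of $Q$, where $w\in\NN^r$ and $M$ is a positive integer. Let $c_m=\fpt\big((\fra^{(m)})^w\big)$. By Proposition~\ref{operations}~i), for $\gamma\geq0$ we have $\gamma w\in P_m$ if and only if $\gamma\leq c_m$. The point $\lambda$ is a limit of points of the $P_m$. Hence for each $0<\varepsilon<1$, Lemma~\ref{basic}~ii) gives $(1-\varepsilon)\lambda\in P_m$ for $m\gg0$. Thus $\liminf_mc_m\geq1/M$. If $c_m<1/M$ for infinitely many $m$, then $(c_m)_m$ has a strictly increasing subsequence, contradicting Sato's theorem. Therefore $\lambda\in P_m$ for $m\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lambda=\FP(x,y,x-y,\ell)\subseteq\RR_+^4$. To $\lambda\in\RR_+^2$ we associate the vector of exponents of these four linear forms in $\fra_\alpha^{\lambda_1}\frb_\alpha^{\lambda_2}$, namely
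$$\mu=\frac1N\Big(a-s,\ a-s,\ c-\frac{c}{a}s,\ N-1+t\Big).$$
By Proposition~\ref{operations}~i) and ii), we have
$$P_\alpha=\{\lambda\in\RR_+^2\mid N(\lambda_1+\lambda_2)\leq1\ \text{and}\ \mu\in\Lambda\}.$$
Parts i) and iii) of the same proposition give the same description of $\FP(z^NF,z^N\ell^{N+a})$, which proves the last assertion of the theorem. Since $\ell^q\in\frm^{[q]}$ for all $q$, the condition $\mu\in\Lambda$ implies $\mu_4\leq1$, that is, $t\leq1$. Hence $P_\alpha\subseteq\Pi$. From now on we fix $\lambda\in\Pi$, and we decide whether $\mu\in\Lambda$.

For a quadruple $(i,j,h,l)$ as in Lemma~\ref{residue}, the polynomial $G$ is the product of the four linear forms with exponents
\begin{equation}\label{exponents}
v=\big(aq-i,\ aq-j,\ cq-h,\ (N-1)q+l\big).
\end{equation}

Suppose first that $\lambda\in T_e$ and $\alpha\in\FF_{p^e}$. We take $q=p^e$ and $i=j=h=l=1$. Then $\rho_0=\alpha$ and $\rho_1=1-\alpha$, so the left-hand side of (\ref{criterion}) is $\alpha^q-\alpha=0$. Therefore $G\in\frm^{[Nq]}$. As $\frac cas\leq s<1/q<t$, each coordinate of $\mu$ is strictly larger than the corresponding coordinate of $v/(Nq)$. By Lemma~\ref{basic}~iii), we get $\mu\notin\Lambda$.

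We must show that $\mu\in\Lambda$ in all other cases. It is enough to find, for every $q\gg0$, a quadruple as in Lemma~\ref{residue} that satisfies (\ref{criterion}) and
\begin{equation}\label{bounds}
i\leq qs+3,\qquad j\leq qs+3,\qquad h\leq1,\qquad l\geq qt-1.
\end{equation}
Indeed, the points $v/(Nq)$ given by (\ref{exponents}) then lie in the compact set $\Lambda$. By (\ref{bounds}), any limit point $\mu'$ of these points satisfies $\mu\preceq\mu'$, and Lemma~\ref{basic}~ii) applies.

\smallskip
\noindent\emph{Case 1: $t\leq s$.} We take
$$l=\max\{\lceil qt\rceil-1,0\},\qquad i=1,\qquad j=l+1,\qquad h=0.$$
We have $j\leq q$ since $t\leq1$, and $j\leq qs+1$ since $\max\{t,0\}\leq s$. Thus (\ref{bounds}) holds. The residues are $\rho_0=(-\alpha)^l$ and $\rho_1=0$. As $\alpha^q-1=(\alpha-1)^q\neq0$, condition (\ref{criterion}) is satisfied.

\smallskip
\noindent\emph{Case 2: $s<t$, and $\lambda$ lies in none of the $T_e$.} By (\ref{sector}) we have $0<s<t\leq1$. The open interval $(s,t)$ contains no power of $1/p$, so there is $e\geq1$ such that
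$$p^{-e}\leq s<t\leq p^{1-e}.$$
Using (\ref{sector}) and $a\geq p$, we also get $t-s\leq s/a<p^{-e}$. We write $q=p^eq'$ and take
$$l=\lceil qt\rceil-1,\qquad i=q'+1,\qquad j=l+1-q',\qquad h=0.$$
Then $q'\leq l<pq'$, hence $1\leq i,j\leq q$. Moreover, $i\leq qs+1$ and $j\leq qt+1-q'\leq qs+1$, which gives (\ref{bounds}). In this case $\rho_1=0$ and
$$\rho_0=\binom{l}{q'}(-\alpha)^{l-q'}.$$
By Lucas' theorem, the binomial coefficient is congruent modulo $p$ to $\lfloor l/q'\rfloor$, which lies between $1$ and $p-1$. Therefore (\ref{criterion}) holds.

\smallskip
\noindent\emph{Case 3: $\lambda\in T_e$ and $\alpha\notin\FF_{p^e}$.} We again write $q=p^eq'$, so that $qs<q'<qt$, and we take
$$l=\lceil qt\rceil,\qquad j=\lfloor qs\rfloor,\qquad i=l+1-j,\qquad h=1.$$
We have $j<q'<l$. Since $t\leq2s$, we also have
$$1\leq i\leq q(t-s)+3\leq qs+3,$$
and (\ref{bounds}) follows. Because $s<p^{-e}$, this inequality gives $i\leq q'$ for $q\gg0$.

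Let us write $\eta=(X^{q'}-\alpha^{q'})\,\eta_1$, where
$$\eta_1=\frac{(X-\alpha)^{l-q'}}{X^i(X-1)}\,dX.$$
The order of $\eta_1$ at infinity is $q'-j>0$, so its only poles are $0$ and $1$. By the residue theorem,
$$\res_1\eta_1=(1-\alpha)^{l-q'}=-\res_0\eta_1.$$
Since $i\leq q'$, the form $X^{q'}\eta_1$ is regular at $0$. We deduce that
$$\rho_0=\alpha^{q'}(1-\alpha)^{l-q'},\qquad\rho_1=(1-\alpha^{q'})(1-\alpha)^{l-q'}.$$
The left-hand side of (\ref{criterion}) is thus equal to
$$(1-\alpha)^{l-q'}\big(\alpha^q-\alpha^{q'}\big)=(1-\alpha)^{l-q'}\big(\alpha^{p^e}-\alpha\big)^{q'}.$$
This is nonzero, since $\alpha\notin\FF_{p^e}$, and the proof is complete.
\end{proof}

\begin{example}
For $p=2$, the two ideals are
$$\fra_\alpha=\big(x^2y^2(x+y)(x+\alpha y)^3\big),\qquad\frb_\alpha=(x+\alpha y)^6\cdot(x,y)^2.$$
The polygon $\Pi$ is given by $4\lambda_1+4\lambda_2\leq1$ and $3\lambda_1+6\lambda_2\leq1$. A point of $\Pi$ lies outside $P_\alpha$ precisely when
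$$2-8\lambda_1<2^{-e}<12\lambda_1+24\lambda_2-3$$
for some $e\geq1$ with $\alpha\in\FF_{2^e}$.
\end{example}

\begin{remark}
As one moves away from the origin along a ray in $\RR_+^2$, the coordinate $s$ does not increase, while $t$ increases. Once the ray enters some $T_e$, it therefore stays in $T_e$ until it leaves $\Pi$. Hence each ray, of rational slope or not, meets at most one of the triangles. It follows that for fixed real exponents $(w_1,w_2)\neq(0,0)$, the $F$-pure threshold of $\fra_\alpha^{w_1}\frb_\alpha^{w_2}$ takes at most two values as $\alpha$ varies.
\end{remark}

\begin{remark}
For ideals generated by polynomials of bounded degree, the $F$-pure regions do satisfy the descending chain condition. Such tuples of ideals are parametrized, through their generators, by an affine space. For a closed set $P\subseteq\RR_+^r$, the condition $\FP(\fra)\subseteq P$ says that $\fra^v\subseteq\frm^{[q]}$ whenever $v/q\notin P$, so it defines a Zariski closed subset of this space. A strictly decreasing chain of regions would give a strictly decreasing chain of closed subsets. In our family, the closed subsets attached to the $P_{\alpha_m}$ are the finite sets $\FF_{p^{2^m}}\smallsetminus\{0,1\}$, which increase without stabilizing.
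\end{remark}

\end{document}
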